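\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vv}{\mathbf{1}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vosa}{vertex operator superalgebra}
\newcommand{\vosas}{vertex operator superalgebras}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Cardy's Formula and Long Shadows\\ for Self-Dual Vertex Operator Superalgebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
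We consider the tensor product of a \vosa{} with one of its twisted modules, and obtain an inequality between characters which is an equality for free fermions. It implies that Cardy's asymptotic formula is an upper bound, at every weight, for the graded dimensions of a strongly rational \vosa{}. It also settles the \vosa{} form of Elkies' question on long shadows: for each $k$, the central charge $c$ is bounded on the class of self-dual \vosas{} that have no free fermions, and no Ramond states of weight less than $\frac c8-k$. H\"ohn had treated the cases $k\leq 1$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Shadows occur in three parallel settings: self-dual binary codes, unimodular lattices, and self-dual \vosas{}. The shadow of a unimodular lattice consists of the halves of its characteristic vectors. The shadow of a self-dual \vosa{} $W$ is its canonically twisted module $W_\tw$, known in physics as the Ramond sector. In each setting there is a basic example---the repetition code of length two, the lattice $\ZZ$, and the free fermion---whose powers have the longest possible shadows. One expects that any object with a long shadow is close to such a power.

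The subject began with Elkies \cite{El1,El2}. He showed that $\ZZ^n$ is the only unimodular lattice of rank $n$ with no characteristic vector of norm less than $n$, and he classified the lattices for which the least norm is $n-8$. He then asked whether, for every $k$, a unimodular lattice with no characteristic vector of norm less than $n-8k$ is the sum of a cubic lattice and a lattice whose rank is bounded in terms of $k$. Gaulter \cite{Ga1,Ga2} confirmed this for $k=2$ and $k=3$, and Nebe--Venkov \cite{NV} studied the case $k=2$ in detail.

H\"ohn \cite{Ho2} carried the theory over to \vosas{}. If $W$ is self-dual with central charge $c$ then the lowest weight of $W_\tw$ is $\frac c8-k$ for a non-negative integer $k$, which we call the {\em defect} of $W$. H\"ohn described the unitary examples with defect $0$ or $1$. Defect $0$ characterizes free fermions. In defect $1$ the central charge is at most $\frac{47}2$ once free fermions are removed, and this value is attained by the shorter moonshine module \cite{Ho1}. We know of no bound in the literature for any defect $k\geq 2$. The classifications of self-dual \vosas{} in \cite{CDR,BLTZ,Ra,HM} proceed by central charge, and reach $c=24$. So we are left with the following counterpart to Elkies' question.
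\begin{quote}
\noindent{\bf Main Question:} {\em Is the central charge of a self-dual \vosa{} without free fermions bounded in terms of its defect?}
\end{quote}

Modular invariance and positivity of characters cannot decide this, even for $k=2$ (cf. \S\ref{sec:egs:fake}). An upper bound on graded dimensions is needed as well. For lattices such bounds come from counting vectors, but a general \vosa{} has no underlying lattice, and may have no weight $1$ vectors at all. The same difficulty is familiar in conformal field theory. Cardy's formula \cite{Ca} gives the number of states of large weight, while the numbers of states of weight up to $\frac c{24}$ are essentially free parameters in the character. Hellerman--Schmidt-Colinet \cite{HS} extract some bounds on light states from modular invariance when the central charge is small. For large central charge, such a bound is commonly taken as a hypothesis (cf. e.g. \cite{HKS}).

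Our construction bears a resemblance to the work of Creutzig--Duncan--Riedler \cite{CDR}. They observe that the bulk state space of a superconformal field theory may be read as a chiral object, with both tensor factors holomorphic, and they identify it with a self-dual \vosa{} in examples. We consider $W\otimes W_\tw$, which may be viewed as an NS-R sector, and let the first factor act on the second. It turns out that this embeds each homogeneous piece of the bulk sector in the single chiral module $W_\tw$, at the cost of at most doubling the level (Proposition \ref{prop:inj}). The same is true with any twisted module $M$ in place of $W_\tw$. Writing $\chi$ for graded dimensions, normalized to begin with $q^0$, we deduce that
\begin{gather}\label{eqn:intro}
\chi_W(q^2)\,\chi_M(q^2)\leq \chi_M(q)\qquad\text{for $0<q<1$}
\end{gather}
(Theorem \ref{thm:doubling}). Equality holds for the Ramond sector of free fermions.

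We combine (\ref{eqn:intro}) with the modular method that is used for the classification in \cite{CDR}, in which a character is controlled at the second cusp of the theta group by the canonically twisted module. In this way we answer the Main Question affirmatively, for every defect and with no assumption of unitarity. If $W$ has defect $k\geq1$ and no free fermions then
\begin{gather}
c\leq 87\,k^4e^{\pi\sqrt{2k}}
\end{gather}
(Theorem \ref{thm:main}), and if $k=2$ then $c<113$ (Proposition \ref{prop:k2}). Lattice \vosas{} are a special case, but our concern is with the general one, and we make no attempt to optimize the bound for lattices. We do not determine the true order of growth in $k$, which is at least linear.

Two further consequences of (\ref{eqn:intro}) are of independent interest. First, Cardy's formula is an upper bound at every weight: we have
\begin{gather}
\sum_{a\leq n}\dim W_a\leq e^{2\pi\sqrt{\tilde c\,n/6}}
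\end{gather}
for all $n\geq 0$, for every strongly rational \vosa{} with effective central charge $\tilde c$ (Theorem \ref{thm:cardy}). Second, the upper bound $\frac c8$ on the lowest weight extends from the Ramond sector to the sectors twisted by other automorphisms of finite order (Theorem \ref{thm:twisted}).

Some of our ingredients have precedents. The description of the characters of $W$ and $W_\tw$ by a single polynomial (Proposition \ref{prop:P}) is due to H\"ohn \cite{Ho1,Ho2}. Proposition \ref{prop:inj} may be regarded as an effective form of the linear independence lemma of Dong--Mason \cite{DM}. Its proof counts the roots of a polynomial, as does the bound of Regev--Stephens-Davidowitz \cite{RS} on short vectors in integral lattices. We pass from it to (\ref{eqn:intro}) by the standard tensor power trick. The case of equality should be compared with the multilocal fermionization of Rehren--Tedesco \cite{RT}.

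The article is arranged as follows. In \S\ref{sec:back} we fix conventions, and recall what we need about modularity and shadows. We prove (\ref{eqn:intro}) in \S\ref{sec:bulk}. We apply it to Cardy's formula in \S\ref{sec:sd:cardy}, to twisted sectors in \S\ref{sec:sd:tw}, and to the Main Question in \S\ref{sec:sd:long}. Examples, including the case of defect $2$, are discussed in \S\ref{sec:egs}.

\section{Background}\label{sec:back}

\subsection{Vertex Superalgebra}\label{sec:back:vosas}

Our terminology mostly follows \cite{CDR}. Every \vosa{} $W=\bigoplus_{a\in\frac12\ZZ}W_a$ in this work is of {\em CFT type}, meaning that $W_a=0$ for $a<0$, and $W_0$ is spanned by the vacuum $\vv$. The parity involution $(-1)^F$ acts on $W_a$ as $(-1)^{2a}$. We call $W$ {\em non-degenerate} if it admits a non-degenerate invariant bilinear form $\langle\cdot\,,\cdot\rangle$, and we normalize this so that $\langle\vv,\vv\rangle=1$. We call $W$ {\em rational} if its even part is rational, and {\em strongly rational} if it is non-degenerate, rational and $C_2$-cofinite.

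By a {\em self-dual} \vosa{} we mean a simple, rational, $C_2$-cofinite one whose only irreducible module is itself. Such a $W$ is isomorphic to its contragredient, so it is strongly rational. It has a unique irreducible canonically twisted module $W_\tw$ (Theorem 8.7 of \cite{DZ}), and its central charge belongs to $\frac12\ZZ$. Write $F(d)$ for the \vosa{} of $d$ free fermions, which has central charge $\frac d2$. By the theorem of Goddard--Schwimmer \cite{GS}, a self-dual $W$ factors as
\begin{gather}\label{eqn:split}
W\cong F(d)\otimes W',\qquad d=\dim W_{\frac12},\qquad W'_{\frac12}=0.
\end{gather}
(See the proof of Theorem 3.1 in \cite{CDR} for the last two facts.) We say that $W$ has {\em no free fermions} if $d=0$.

Let $g$ be an automorphism of $W$ of finite order $T$. A $g$-twisted module is always understood to be a superspace, with a grading by {\em level},
\begin{gather}
M=\bigoplus_{b\in\frac1{2T}\ZZ,\ b\geq0}M(b),
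\end{gather}
in which each $M(b)$ is finite-dimensional, $M(0)\neq0$, and $L_0$ acts on $M(b)$ as $h+b$. We call $h$ the {\em lowest weight} of $M$. Untwisted and canonically twisted modules are the cases $g=1$ and $g=(-1)^F$.

If $u\in W_a$ satisfies $gu=e^{2\pi i\rho}u$ then $u$ acts on $M$ by modes $u_{(m)}$, with $m\in\rho+\ZZ$. Set $u_r:=u_{(r+a-1)}$, so that $u_r$ maps $M(b)$ to $M(b-r)$. For eigenvectors $u$ and $u'$ of $g$ we have the supercommutator formula (cf. \cite{Li})
\begin{gather}\label{eqn:comm}
[u'_{(m)},u_{(n)}]=\sum_{j\geq0}\binom mj\,(u'_{(j)}u)_{(m+n-j)}.
\end{gather}
Note that $M^{\otimes n}$ is a $g^{\otimes n}$-twisted module for $W^{\otimes n}$, and that $W^{\otimes n}$ is non-degenerate if $W$ is.

Define a bilinear form $(\cdot\,,\cdot)$ on $W_a$ by requiring that
\begin{gather}\label{eqn:pair}
u'_{(2a-1)}u=(u',u)\vv.
\end{gather}
It is preserved by all automorphisms of $W$. The next result is standard, but we include a proof because the form (\ref{eqn:pair}) is not proportional to the invariant one.

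\begin{lem}\label{lem:pair}
If $W$ is non-degenerate then the form (\ref{eqn:pair}) is non-degenerate on $W_a$ for every $a>0$.
\end{lem}
\begin{proof}
Let $Q_m$ be the kernel of $L_1$ on $W_m$. We have $Q_{\frac12}=W_{\frac12}$, and also $Q_1=W_1$ because $L_1$ is adjoint to $L_{-1}$ and $L_{-1}\vv=0$. If $x\in Q_m$ and $m>0$ then $L_1L_{-1}$ multiplies $L_{-1}^jx$ by $(j+1)(2m+j)$, which is not zero. Induction on $a$ now gives
\begin{gather}\label{eqn:qp}
W_a=\bigoplus_{0\leq j<a}L_{-1}^jQ_{a-j}.
\end{gather}
These summands are orthogonal for $\langle\cdot\,,\cdot\rangle$, so this form is non-degenerate on each $Q_m$.

For $x'\in Q_{m'}$ and $x\in Q_m$, invariance gives
\begin{gather}
\langle\vv,Y(x',z_1)Y(x,z_2)\vv\rangle=\epsilon_m\langle x',x\rangle(z_1-z_2)^{-2m},
\end{gather}
where $\epsilon_m$ is a root of unity, and the right hand side is zero if $m\neq m'$. Differentiating in $z_1$ and $z_2$ we find that the summands in (\ref{eqn:qp}) are orthogonal for $(\cdot\,,\cdot)$ too, and that
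\begin{gather}
(L_{-1}^jx',L_{-1}^jx)=(-1)^j\,2m(2m+1)\cdots(2m+2j-1)\,\epsilon_m\langle x',x\rangle
\end{gather}
for $x,x'\in Q_m$. The claim follows.
\end{proof}

\subsection{Modularity}\label{sec:back:mod}

For a twisted or untwisted module $M$ define
\begin{gather}
\chi_M(q):=\sum_b\dim M(b)\,q^b,\qquad \ch_M(\tau):=\tr_Mq^{L_0-\frac c{24}}=q^{h-\frac c{24}}\chi_M(q),
\end{gather}
where $q=e^{2\pi i\tau}$ and $\tau$ lies in the upper half-plane $\HH$. Also set $\ch^-_W(\tau):=\tr_W\left((-1)^Fq^{L_0-\frac c{24}}\right)$. We will use the following part of Dong--Zhao's extension of Zhu's theorem \cite{Zh}. The full statement is recalled in Theorem 2.3 of \cite{CDR}.

\begin{thm}[\cite{DZ}]\label{thm:DZ}
Let $W$ be strongly rational. Then the characters of its irreducible untwisted and canonically twisted modules converge to holomorphic functions on $\HH$. The function $\ch_W(-\frac1\tau)$ is a linear combination of the $\ch_M(\tau)$ for $M$ irreducible and untwisted, and $\ch^-_W(-\frac1\tau)$ is a linear combination of the $\ch_M(\tau)$ for $M$ irreducible and canonically twisted.
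\end{thm}

If $W$ is self-dual then $\ch_W(-\frac1\tau)$ is a multiple of $\ch_W(\tau)$. Since $\ch_W(i)>0$ we have
\begin{gather}\label{eqn:S}
\ch_W(-\tfrac1\tau)=\ch_W(\tau).
\end{gather}

The characters of a free fermion are the Weber functions,
\begin{gather}
\begin{split}
\ff(\tau)&:=q^{-\frac1{48}}\prod_{n>0}(1+q^{n-\frac12}),\qquad
\ff_1(\tau):=q^{-\frac1{48}}\prod_{n>0}(1-q^{n-\frac12}),\\
\ff_2(\tau)&:=\sqrt2\,q^{\frac1{24}}\prod_{n>0}(1+q^n).
\end{split}
\end{gather}
They satisfy the classical identities (cf. e.g. \cite{YZ})
\begin{gather}\label{eqn:weber}
\ff(-\tfrac1\tau)=\ff(\tau),\qquad \ff_1(-\tfrac1\tau)=\ff_2(\tau),\qquad
\ff\,\ff_1\ff_2=\sqrt2,\qquad \ff^8=\ff_1^8+\ff_2^8,
\end{gather}
and directly from the products we have
\begin{gather}\label{eqn:weber2}
\ff(2\tau)\,\ff_2(2\tau)=\ff_2(\tau).
\end{gather}
The function $t:=\ff^{-24}$ is a Hauptmodul for the theta group $\Gamma_\theta$, generated by $\tau\mapsto-\frac1\tau$ and $\tau\mapsto\tau+2$. It has its zero at the cusp $i\infty$, and its pole at the cusp $1$.

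\subsection{Shadows}\label{sec:back:shadows}

We now recall H\"ohn's description of the characters of a self-dual \vosa{} and its shadow, with a proof for completeness.

\begin{prop}[\cite{Ho1,Ho2}]\label{prop:P}
Let $W$ be self-dual with central charge $c$. Then there are a polynomial $P\in\ZZ[t]$ and a constant $\gamma>0$ such that
\begin{gather}\label{eqn:P}
\ch_W=\ff^{2c}P(\ff^{-24}),\qquad \gamma\ch_{W_\tw}=\ff_2^{2c}P(-\ff_2^{-24}).
\end{gather}
We have $P(0)=1$ and $P'(0)=\dim W_{\frac12}-2c$, and the lowest weight of $W_\tw$ is $\frac c8-\deg P$.
\end{prop}
\begin{proof}
The function $\phi:=\ch_W/\ff^{2c}$ is holomorphic on $\HH$. It is a power series in $q^{\frac12}$ with integer coefficients, beginning $1+(\dim W_{\frac12}-2c)q^{\frac12}$. By (\ref{eqn:S}) and (\ref{eqn:weber}) it is invariant for $\Gamma_\theta$, so it is an entire function of $t$. Changing the sign of $q^{\frac12}$ gives $\phi(\tau+1)=\ch_W^-(\tau)/\ff_1(\tau)^{2c}$ and $t(\tau+1)=-\ff_1(\tau)^{-24}$. So by Theorem \ref{thm:DZ} we have
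\begin{gather}
\phi(1-\tfrac1\tau)=\gamma\,\frac{\ch_{W_\tw}(\tau)}{\ff_2(\tau)^{2c}},\qquad t(1-\tfrac1\tau)=-\ff_2(\tau)^{-24},
\end{gather}
for some constant $\gamma$. Thus $\phi$ has at most a pole at the cusp $1$, and $\phi=P(t)$ for a polynomial $P$. This proves (\ref{eqn:P}). The coefficients of $P$ are integers because $t\in q^{\frac12}+q\ZZ[[q^{\frac12}]]$. As $\tau\to0$ along the imaginary axis we have $P(-\ff_2^{-24})\to1$, so $\gamma>0$. Finally, comparing the leading powers of $q$ in the second identity of (\ref{eqn:P}) gives $h-\frac c{24}=\frac c{12}-\deg P$, where $h$ is the lowest weight of $W_\tw$.
\end{proof}

\begin{defn}
The polynomial $P$ of Proposition \ref{prop:P} is the {\em shadow polynomial} of $W$, and its degree is the {\em defect} of $W$.
\end{defn}

The shadow polynomial is multiplicative for tensor products, and is $1$ for $F(d)$. If $L$ is a unimodular lattice of rank $n$ then the lattice \vosa{} $V_L$ has defect $k$ exactly when the shortest characteristic vectors of $L$ have norm $n-8k$.

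\section{Bulk Sectors as Chiral Objects}\label{sec:bulk}

\subsection{Fusing the Two Factors}\label{sec:bulk:fuse}

In \cite{CDR} the bulk of a superconformal field theory is a sum of tensor products of untwisted and canonically twisted modules, for a left-moving algebra $V'$ and a right-moving algebra $V''$. If $V'=V''=W$ is self-dual then the product that can occur in the NS-R sector is $W\otimes W_\tw$. Its partition function is a character in two variables, evaluated at $(\tau,-\bar\tau)$, and the chiral reading evaluates it at $(\tau,\tau)$ instead. These agree on the imaginary axis, which is where we will work.

Since $W_\tw$ is a twisted module for $W$, the first factor acts on the second by vertex operators. The next result says that this action is faithful within a window of levels that we can specify exactly. Neither rationality nor self-duality is required.

\begin{prop}\label{prop:inj}
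Let $W$ be a non-degenerate \vosa{}, let $g$ be an automorphism of finite order, and let $M$ be a $g$-twisted module. Then for $a>0$ and $b\geq0$ we have
\begin{gather}\label{eqn:inj}
\dim W_a\cdot\dim M(b)\leq\sum_{2b<m\leq 2a+2b}\dim M(m).
\end{gather}
\end{prop}
\begin{proof}
Fix $\rho$ modulo $\ZZ$, and let $U$ and $U'$ be the eigenspaces for $g$ in $W_a$ with eigenvalues $e^{2\pi i\rho}$ and $e^{-2\pi i\rho}$, respectively. By Lemma \ref{lem:pair} the form (\ref{eqn:pair}) pairs $U'$ perfectly with $U$. Let $I$ be the set of $r\in a-\rho+\ZZ$ such that $b<r\leq b+2a$. Since $2a$ is an integer, $I$ has exactly $2a$ elements, and the modes $u_{-r}$ and $u'_r$ are defined for all $r\in I$, $u\in U$ and $u'\in U'$. We claim that the linear map
\begin{gather}\label{eqn:mu}
U\otimes M(b)\to\bigoplus_{r\in I}M(b+r),\qquad u\otimes w\mapsto(u_{-r}w)_{r\in I},
\end{gather}
is injective.

Suppose that $\sum_iu^i\otimes w^i$ is in the kernel, and let $u'\in U'$. If $r\in I$ then $u'_r$ annihilates $M(b)$, because $r>b$. Applying (\ref{eqn:comm}) we obtain
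\begin{gather}\label{eqn:poly}
\begin{split}
0=u'_r\sum_iu^i_{-r}w^i&=\sum_i[u'_r,u^i_{-r}]w^i\\
&=\sum_{j=0}^{2a-1}\binom{r+a-1}{j}\sum_i(u'_{(j)}u^i)_{(2a-2-j)}w^i.
\end{split}
\end{gather}
Here the sum over $j$ stops at $2a-1$ because $u'_{(j)}u^i$ has weight $2a-1-j$. The inner sums do not depend on $r$. So the last expression in (\ref{eqn:poly}) is a polynomial in $r$ of degree at most $2a-1$, with coefficients in $M(b)$. It vanishes at the $2a$ points of $I$, so it vanishes identically. By (\ref{eqn:pair}) its coefficient of $r^{2a-1}$ is
\begin{gather}
\frac1{(2a-1)!}\sum_i(u',u^i)\,w^i.
\end{gather}
Thus $\sum_i(u',u^i)w^i=0$ for every $u'\in U'$, and this forces $\sum_iu^i\otimes w^i=0$. The claim is proved.

The levels that occur on the right in (\ref{eqn:mu}) lie in the interval $(2b,2a+2b]$, and are congruent to $a+b-\rho$ modulo $\ZZ$. So different eigenspaces for $g$ use different levels. Summing over $\rho$ we obtain (\ref{eqn:inj}).
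\end{proof}

\subsection{The Doubling Inequality}\label{sec:bulk:doubling}

The windows in (\ref{eqn:inj}) overlap as $a$ and $b$ vary, so we cannot simply add these inequalities. However, the loss due to overlapping does not grow when we pass to tensor powers, and this allows us to remove it.

\begin{thm}\label{thm:doubling}
Let $W$ be a non-degenerate \vosa{}, and let $M$ be a $g$-twisted module, for $g$ an automorphism of finite order. If $0<q<1$ and $\chi_M(q)$ converges then
\begin{gather}\label{eqn:doubling}
\chi_W(q^2)\,\chi_M(q^2)\leq\chi_M(q).
\end{gather}
\end{thm}
\begin{proof}
We have $q^{2a+2b}\leq q^m$ when $m\leq2a+2b$, so Proposition \ref{prop:inj} gives
\begin{gather}\label{eqn:term}
\dim W_a\cdot\dim M(b)\cdot q^{2a+2b}\leq\chi_M(q)
\end{gather}
for $a>0$. This also holds for $a=0$, since $\dim W_0=1$. Let $T$ be the order of $g$, and let $0<s<1$. Multiplying (\ref{eqn:term}) by $s^{a+b}$ and summing over $a$ and $b$ we obtain
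\begin{gather}\label{eqn:lossy}
\chi_W(sq^2)\,\chi_M(sq^2)\leq\frac{\chi_M(q)}{(1-s^{\frac12})(1-s^{\frac1{2T}})}.
\end{gather}
Now apply (\ref{eqn:lossy}) to $W^{\otimes n}$ and $M^{\otimes n}$. This raises each graded dimension to the power $n$, and does not change the denominator, because $g^{\otimes n}$ also has order $T$. Taking $n$-th roots and letting $n\to\infty$ gives $\chi_W(sq^2)\chi_M(sq^2)\leq\chi_M(q)$. We conclude by letting $s$ increase to $1$, using monotone convergence.
\end{proof}

If $W$ has central charge $c$ and $M$ has lowest weight $h$ then (\ref{eqn:doubling}) may be written
\begin{gather}\label{eqn:doublingch}
q^{\frac c8-h}\ch_W(2\tau)\ch_M(2\tau)\leq\ch_M(\tau),
\end{gather}
for $\tau=iy$ and $q=e^{-2\pi y}$, where $y>0$. For $M=W_\tw$ the exponent $\frac c8-h$ is precisely the defect of $W$. This is the link between Theorem \ref{thm:doubling} and the Main Question.

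\section{Self-Dual Vertex Operator Superalgebras}\label{sec:sd}

\subsection{Cardy's Formula}\label{sec:sd:cardy}

Our first application takes $M=W$, and holds for all strongly rational \vosas{}. The {\em effective central charge} of such a $W$ is $\tilde c:=c-24h_{\min}$, where $h_{\min}$ is the least of the lowest weights of its irreducible untwisted modules. In particular, $\tilde c=c$ if $W$ is self-dual.

\begin{thm}\label{thm:cardy}
If $W$ is strongly rational then for all $\beta>0$ and $n\geq0$ we have
\begin{gather}\label{eqn:cardy}
\tr_We^{-\beta L_0}\leq\exp\left(\frac{\pi^2\tilde c}{6\beta}\right),\qquad
\sum_{a\leq n}\dim W_a\leq\exp\left(2\pi\sqrt{\frac{\tilde c\,n}6}\right).
\end{gather}
\end{thm}
\begin{proof}
Set $G(\beta):=\beta\log\chi_W(e^{-\beta})$. Theorem \ref{thm:doubling} with $M=W$ says that $G(2\beta)\leq G(\beta)$. So $G(\beta)\leq G(2^{-j}\beta)$ for all $j\geq0$. On the other hand, Theorem \ref{thm:DZ} shows that $\ch_W(iy)=O(e^{\pi\tilde c/12y})$ as $y\to0$. Taking $\beta=2\pi y$ we find that $\limsup_{\beta\to0}G(\beta)\leq\frac16\pi^2\tilde c$. This proves the first inequality. It follows that
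\begin{gather}
\sum_{a\leq n}\dim W_a\leq\exp\left(\beta n+\frac{\pi^2\tilde c}{6\beta}\right)
\end{gather}
for every $\beta>0$, and we obtain the second inequality by taking the infimum over $\beta$.
\end{proof}

If $W$ is self-dual then $G(\beta)\to\frac16\pi^2c$ as $\beta\to0$, by (\ref{eqn:S}). So the constants in the exponents in (\ref{eqn:cardy}) cannot be lowered.

\begin{rem}
Theorem \ref{thm:cardy} has no analogue for arbitrary bulk theories, since a free boson on a circle of large radius has fixed central charges, and arbitrarily many fields of dimension at most $1$. It does apply to any bulk theory that is identified with a self-dual \vosa{} in the manner of \cite{CDR}, with $c=c'+c''$ and $L_0=L_0'+L_0''$. Thus it gives a numerical obstruction to such identifications.
\end{rem}

\subsection{Twisted Sectors}\label{sec:sd:tw}

Let $W$ be self-dual, let $g$ be an automorphism of finite order, and let $M$ be an irreducible $g$-twisted module. We require the modular relation
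\begin{gather}\label{eqn:twS}
\ch_M(-\tfrac1\tau)=\gamma_g\tr_W\left(g^{\pm1}q^{L_0-\frac c{24}}\right),
\end{gather}
where $\gamma_g$ is a constant, and the sign depends on conventions. This holds for every $g$ if $W$ is purely even \cite{DLM}. For general $W$ it is proved in \cite{DZ}, under the assumption that $W$ is $g'$-rational for each $g'$ in the group generated by $g$ and $(-1)^F$.

\begin{thm}\label{thm:twisted}
With $W$ and $M$ as in (\ref{eqn:twS}), the lowest weight of $M$ is at most $\frac c8$.
\end{thm}
\begin{proof}
By (\ref{eqn:S}) and (\ref{eqn:twS}) we have
\begin{gather}
\ch_W(iy)=e^{\frac{\pi c}{12y}}\left(1+O(e^{-\frac\pi y})\right),\qquad
\ch_M(iy)=\gamma_ge^{\frac{\pi c}{12y}}\left(1+O(e^{-\frac\pi y})\right),
\end{gather}
as $y\to0$, where $\gamma_g\neq0$. Substituting these into (\ref{eqn:doublingch}), and writing $h$ for the lowest weight of $M$, we obtain
\begin{gather}
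e^{2\pi y(h-\frac c8)}\leq1+O(e^{-\frac\pi{2y}}).
\end{gather}
This fails for small $y$ unless $h\leq\frac c8$.
\end{proof}

The bound is attained by the canonically twisted module for $F(d)$.

\subsection{Long Shadows}\label{sec:sd:long}

We now turn to the Main Question. Let $W$ be self-dual with defect $k\geq1$, and factor its shadow polynomial over $\CC$ as
\begin{gather}
P(t)=\prod_{j=1}^k(1-\alpha_jt).
\end{gather}
According to Proposition \ref{prop:P} we have
\begin{gather}\label{eqn:trace}
2c-\dim W_{\frac12}=\alpha_1+\dots+\alpha_k,
\end{gather}
so it suffices to bound the $\alpha_j$.

We first express (\ref{eqn:doublingch}) in terms of $P$. For $\tau=iy$ set
\begin{gather}\label{eqn:xxv}
x:=\ff(2\tau)^{-24},\qquad x':=-\ff_2(2\tau)^{-24},\qquad v:=\ff_2(\tau)^{-24}.
\end{gather}
Substitute (\ref{eqn:P}) into (\ref{eqn:doublingch}), with $M=W_\tw$. The constant $\gamma$ cancels, and by (\ref{eqn:weber2}) so do all the factors that depend on $c$. We are left with
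\begin{gather}\label{eqn:key}
0<P(x)P(x')\leq e^{2\pi ky}P(-v),
\end{gather}
where positivity holds because characters are positive on the imaginary axis. The point of (\ref{eqn:key}) is that it is quadratic in $P$ on the left and linear in $P$ on the right, and does not involve the central charge explicitly.

\begin{lem}\label{lem:R}
Define a polynomial of degree $2k$ by setting
\begin{gather}\label{eqn:R}
R(v):=\prod_{j=1}^k\left(1-(\alpha_j^2-48\alpha_j)v+4096\,\alpha_jv^2\right).
\end{gather}
Then for $0<v<1$ we have
\begin{gather}\label{eqn:Rbound}
0<R(v)\leq\exp\left(\frac{2\pi^2k}{\log(1/v)}\right)P(-v).
\end{gather}
\end{lem}
\begin{proof}
Let $x$, $x'$ and $v$ be as in (\ref{eqn:xxv}). From (\ref{eqn:weber2}) we have $xx'=-v$. Cubing the last identity of (\ref{eqn:weber}) gives
\begin{gather}
\ff^{24}-\ff_2^{24}=\ff_1^{24}+3(\ff\,\ff_1\ff_2)^8=\ff_1^{24}+48.
\end{gather}
Also, $\ff_1(2\tau)^{24}=4096\,v$ by (\ref{eqn:weber}) and (\ref{eqn:weber2}). Therefore
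\begin{gather}
x+x'=\left(\ff_2(2\tau)^{24}-\ff(2\tau)^{24}\right)v=-48v-4096v^2.
\end{gather}
It follows that $(1-\alpha_jx)(1-\alpha_jx')$ is the $j$-th factor in (\ref{eqn:R}), so $P(x)P(x')=R(v)$.

Next we have
\begin{gather}
v=\ff_1(\tfrac iy)^{-24}=e^{-\frac\pi y}\prod_{n>0}\left(1-e^{-\frac{(2n-1)\pi}y}\right)^{-24}.
\end{gather}
So $v$ takes every positive value as $y$ runs over $(0,\infty)$, and $v\geq e^{-\pi/y}$. If $v<1$ then this gives $y\leq\pi/\log(1/v)$, and (\ref{eqn:Rbound}) follows from (\ref{eqn:key}).
\end{proof}

If some $\alpha_j$ is large then $R$ has a root of size about $|\alpha_j|^{-2}$. But Lemma \ref{lem:R} bounds $R$ on a much longer interval, and a bounded polynomial of low degree cannot fall from $1$ to $0$ so quickly. We make this precise by means of Markov's inequality (cf. e.g. \S5.1 of \cite{BE}). It states that if $f$ is a real polynomial of degree at most $n$, and $J$ is an interval of length $\ell$, then
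\begin{gather}\label{eqn:markov}
\max_J|f'|\leq\frac{2n^2}\ell\max_J|f|.
\end{gather}

\begin{thm}\label{thm:main}
Let $W$ be a self-dual \vosa{} with central charge $c$, and suppose that the lowest weight of $W_\tw$ is $\frac c8-k$, where $k\geq1$. Then $W\cong F(d)\otimes W'$, where $W'$ has no free fermions, and the central charge of $W'$ satisfies
\begin{gather}\label{eqn:main}
c-\frac d2\leq87\,k^4e^{\pi\sqrt{2k}}.
\end{gather}
\end{thm}
\begin{proof}
Set $A:=\max_j|\alpha_j|$. By (\ref{eqn:split}) and (\ref{eqn:trace}) it is enough to show that
\begin{gather}\label{eqn:A}
A\leq174\,k^3e^{\pi\sqrt{2k}}.
\end{gather}
Suppose that this fails. Then in particular $A>96$, $A>32k^3$, and $\log(kA)>\pi\sqrt{2k}$.

We begin by bounding $R$ on the interval $J:=[0,\frac1{kA}]$. For non-zero $v\in J$ we have $|P(-v)|\leq(1+\frac1k)^k<e$ and $\log(1/v)>\pi\sqrt{2k}$. So Lemma \ref{lem:R} shows that $R$ is real, and that
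\begin{gather}
\max_J|R|\leq B:=e^{1+\pi\sqrt{2k}}.
\end{gather}
Applying (\ref{eqn:markov}) repeatedly, with $n=2k$ and $\ell=\frac1{kA}$, we obtain
\begin{gather}\label{eqn:ders}
|R^{(m)}(0)|\leq(8k^3A)^mB
\end{gather}
for every $m\geq0$.

Next we locate a small root of $R$. Choose $j$ so that $|\alpha_j|=A$, and write the $j$-th factor of (\ref{eqn:R}) as $(1-\mu v)(1-\mu'v)$, where $|\mu|\geq|\mu'|$. Since $\mu+\mu'=\alpha_j^2-48\alpha_j$ we have
\begin{gather}
|\mu|\geq\tfrac12(A^2-48A)\geq\tfrac14A^2.
\end{gather}
So $z:=1/\mu$ is a complex root of $R$ with $|z|\leq4A^{-2}$.

Now expand $R$ about $0$, and use $R(0)=1$ and (\ref{eqn:ders}). This gives
\begin{gather}
1=|R(z)-R(0)|\leq B\left(e^{32k^3/A}-1\right)\leq\frac{64Bk^3}A,
\end{gather}
where the last step uses the fact that $e^\delta-1\leq2\delta$ for $0\leq\delta\leq1$. Thus $A\leq64e\,k^3e^{\pi\sqrt{2k}}$. Since $64e<174$ this contradicts our assumption, and (\ref{eqn:A}) is proved.
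\end{proof}

Theorem \ref{thm:main} answers the Main Question. Its proof bounds the whole of the shadow polynomial, so it also yields a finiteness statement.

\begin{cor}
For each $k$, the self-dual \vosas{} with no free fermions and defect $k$ have only finitely many distinct characters.
\end{cor}
\begin{proof}
The coefficients of $P$ are integers, and they are bounded in terms of $k$ by (\ref{eqn:A}). If $W_{\frac12}=0$ then $c=-\frac12P'(0)$, so $P$ determines $\ch_W$.
\end{proof}

\section{Examples}\label{sec:egs}

\subsection{Free Fermions}\label{sec:egs:ff}

For $W=F(d)$ and $M=F(d)_\tw$ we have
\begin{gather}
\chi_W(q)=\prod_{n>0}(1+q^{n-\frac12})^d,\qquad\chi_M(q)=\dim M(0)\prod_{n>0}(1+q^n)^d.
\end{gather}
So equality holds in Theorem \ref{thm:doubling} for all $q$, because every positive integer is either odd or even. In other words, the NS-R sector of the bulk free fermion theory, with its levels doubled, has the same graded dimension as the chiral Ramond sector. This exact equality is essential to \S\ref{sec:sd:long}. Any loss in the free fermion case would have left a factor exponential in $c$ on the right hand side of (\ref{eqn:key}).

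\subsection{Small Defect}\label{sec:egs:small}

Write $C_k$ for the largest central charge of a self-dual \vosa{} with no free fermions and defect at most $k$. This exists by Theorem \ref{thm:main}.

If $W$ has no free fermions and defect $1$ then $P(t)=1-2ct$. Examples include $V_{E_8}$ and the Conway moonshine module $V_{D_{12}^+}$, which appear in the classification of \cite{CDR}, and the shorter moonshine module, for which $c=\frac{47}2$. The defect is additive for tensor products, so the last of these gives
\begin{gather}\label{eqn:Ck}
\tfrac{47}2k\leq C_k\leq87\,k^4e^{\pi\sqrt{2k}}.
\end{gather}
We do not know whether $C_k$ grows polynomially. For a given small $k$ one can improve considerably upon (\ref{eqn:Ck}), by using (\ref{eqn:key}) at a single point.

\begin{prop}\label{prop:k2}
If $W$ is self-dual, with no free fermions and defect $2$, then $c<113$.
\end{prop}
\begin{proof}
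Set $r:=2c$, so that $P(t)=1-rt+Nt^2$ for some integer $N$. Expanding (\ref{eqn:P}) we find that $\dim W_1=N-\frac12r(r-47)$. Since this is non-negative, $X:=P(\frac1{64})$ satisfies
\begin{gather}\label{eqn:X}
X\geq\frac{r^2-175r+8192}{8192}.
\end{gather}
Now take $\tau=\frac i2$ in (\ref{eqn:xxv}). We have $\ff(i)^{24}=64$ and $\ff_2(i)^{24}=8$, so $x=\frac1{64}$, $x'=-\frac18$ and $v=\frac1{512}$. Eliminating $N$ gives
\begin{gather}
P(-\tfrac18)=64X+\tfrac98r-63,\qquad P(-\tfrac1{512})=\tfrac1{64}(X+63)+\tfrac9{4096}r.
\end{gather}
Since $e^{2\pi}<536$ and $X>0$, we deduce from (\ref{eqn:key}) that
\begin{gather}\label{eqn:k2}
X\left(64X+\tfrac98r-72\right)\leq528+1.2\,r.
\end{gather}
If $r\geq226$ then $X>2.4$ by (\ref{eqn:X}), so the left hand side of (\ref{eqn:k2}) exceeds $195+2.7\,r$. This is greater than $528+1.2\,r$ when $r\geq226$. So $r<226$, as required.
\end{proof}

\subsection{Characters Without Algebras}\label{sec:egs:fake}

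We conclude by explaining why an input such as Theorem \ref{thm:doubling} is necessary. Let $c\geq25$ be an integer, let $N$ be a positive integer, and insert $P(t)=1-2ct+Nt^2$ into (\ref{eqn:P}). Setting $w:=q^{\frac12}$ and $\Phi:=\prod_{n>0}(1+w^{2n-1})$, we obtain the candidate characters
\begin{gather}
q^{-\frac c{24}}\left(\Phi^{2c}-2c\,w\,\Phi^{2c-24}+Nw^2\Phi^{2c-48}\right),\label{eqn:fakeNS}\\
\ff_2^{2c}+2c\,\ff_2^{2c-24}+N\ff_2^{2c-48}.\label{eqn:fakeR}
\end{gather}
These have the modular properties that are required of $\ch_W$ and $\ch_{W_\tw}$, for $W$ of defect $2$ with no free fermions. The coefficients of (\ref{eqn:fakeR}) are non-negative integers.

For (\ref{eqn:fakeNS}), recall that the logarithm of the coefficient of $w^j$ in $\Phi^n$ is asymptotic to $\pi\sqrt{nj/6}$ as $j\to\infty$. So $\Phi^{2c}-2c\,w\,\Phi^{2c-24}$ has only finitely many negative coefficients, and they occur in degrees $2$ and higher. Every coefficient of $\Phi^{2c-48}$ is positive. Thus (\ref{eqn:fakeNS}) also has non-negative integer coefficients once $N$ is large enough.

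So modularity, integrality and positivity allow arbitrarily large central charge in defect $2$. By Proposition \ref{prop:k2}, none of these candidates with $c\geq113$ comes from a self-dual \vosa{}.

\end{document}
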